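\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\ZZ}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\!\left[#1\right]}

\begin{document}

\title{A many-base version of Cobham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cobham's theorem compares two bases. We compare a base $k$ with finitely many bases $l_1,\dots,l_r$, each multiplicatively independent of $k$, and determine exactly when every $k$-automatic sequence that is a termwise function of sequences automatic in the bases $l_i$ is ultimately periodic. This holds whenever $k$ has at most two prime factors or the $l_i$ are pairwise coprime, but fails for $k=30$ and the bases $6$ and $10$. The same criterion governs agreement on a set of density one. The result answers a recent question about codings of automatic sequences in prime bases.
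\end{abstract}

\maketitle

\section{Introduction}

A sequence is $k$-automatic if a finite automaton can compute its $n$-th term from the base-$k$ expansion of $n$. By a theorem of Cobham \cite{Cobham}, an automaton working in a multiplicatively independent base cannot compute the same sequence, unless the sequence is ultimately periodic. In this paper we ask whether several automata, working in several such bases, can compute it together.

Throughout, a base is an integer $\geq 2$. Two bases are \emph{(multiplicatively) independent} if no positive power of one is a power of the other. A sequence $a$ is a \emph{coding in bases $l_1,\dots,l_r$} if
$$
a(n)=\Phi\bigl(b_1(n),\dots,b_r(n)\bigr)\qquad (n\in\NN_0)
$$
for some map $\Phi$ and some $l_i$-automatic sequences $b_i$. Equivalently, $a$ takes finitely many values and its level sets are Boolean combinations of sets automatic in these bases. A property holds \emph{almost everywhere} if it fails only on a set of density zero. A sequence is \emph{periodic almost everywhere} if it equals a periodic sequence almost everywhere.

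A recent paper on real numbers generated by cellular automata \cite[Problem 9.12]{RCA} asks which $k$-automatic sequences, with $k$ not a prime power, are codings in prime bases. For instance, can a $2$-automaton and a $3$-automaton together compute a $6$-automatic sequence that is not ultimately periodic? We show that they cannot. One might expect the same answer for all independent bases, but that is false. Writing $\nu_p$ for the $p$-adic valuation, we have
$$
\{n:\nu_2(n)=\nu_3(n)=\nu_5(n)\}=\{n:\nu_2(n)=\nu_3(n)\}\cap\{n:\nu_2(n)=\nu_5(n)\}.
$$
These three sets are automatic in bases $30$, $6$ and $10$ respectively, and none of them is ultimately periodic.

Our main result says that examples of this kind are the only obstruction. Consider the graph whose vertices are the prime factors of $k$, with $p$ and $p'$ joined if, for some $i$ and some $s,t\geq1$, the number $k^s/l_i^t$ is an integer divisible by neither $p$ nor $p'$. We say that $l_1,\dots,l_r$ \emph{link} $k$ if this graph is connected and has at least two vertices.

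\begin{maintheorem*}
Let $k,l_1,\dots,l_r$ be bases, with each $l_i$ independent of $k$. The following conditions are equivalent.
\begin{enumerate}
\item The bases $l_1,\dots,l_r$ do not link $k$.
\item Every $k$-automatic sequence that is a coding in bases $l_1,\dots,l_r$ is ultimately periodic.
\item Every $k$-automatic sequence that equals a coding in bases $l_1,\dots,l_r$ almost everywhere is periodic almost everywhere.
\end{enumerate}
\end{maintheorem*}

We also determine all the sequences that arise when the bases $l_i$ may be chosen freely. Below, $\ZZ_k$ is the ring of $k$-adic integers.

\begin{theorem}\label{thm:class}
A $k$-automatic sequence $a$ is a coding in some bases independent of $k$ if and only if one of the following holds.
\begin{enumerate}
\item The sequence $a$ is ultimately periodic.
\item The base $k$ has at least three prime factors, and there are a finite set $\Sigma\subset\QQ\cap\ZZ_k$, a positive integer $Q$ coprime to $k$, and a locally constant map $A$ on $(\ZZ_k\setminus\Sigma)\times\ZZ/Q\ZZ$ such that $a(n)=A(n,n\bmod Q)$ for all large $n$.
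\end{enumerate}
\end{theorem}

A single independent base never links $k$. For $r=1$, statement (2) of the Main Theorem is therefore Cobham's theorem, and statement (3) is its density version, due to Byszewski and Konieczny \cite{BK}. Cobham's theorem has been extended to higher dimensions by Semenov \cite{Semenov}, to regular sequences by Bell \cite{Bell}, to morphic sequences by Durand \cite{Durand}, to asymptotically automatic sequences by Konieczny \cite{Konieczny}, and to bases in number fields \cite{BFY,CS}. Each of these results compares two numeration systems.

Several bases at once have been studied from other points of view. Adamczewski and Faverjon \cite{AF} proved that irrational Mahler series in pairwise independent bases are algebraically independent. This concerns products of power series, and the example above shows that termwise products behave differently. The joint distribution of digital functions in several bases was studied by Kim \cite{Kim}, and recently along the primes in \cite{Primes}. On the logical side, Villemaire \cite{Villemaire} showed that automatic relations in two independent bases define multiplication; see also Hieronymi and Schulz \cite{HS}. Hence Boolean combinations cannot be replaced by first-order definitions in the Main Theorem.

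The paper is organised as follows. Section 2 collects lemmas on automata and digits. As in \cite{BK}, we use the ratios of powers of independent bases to prescribe leading digits. In Section 3 we use the decomposition theorem of Byszewski, Konieczny and M\"ullner \cite{BKM} to show that, almost everywhere, a $k$-automatic coding depends only on a residue class and on the leading and trailing digits in the bases $l_i$. In Section 4 we eliminate the leading digits, confine the remaining irregularity to finitely many $k$-adic points, and compare valuations near these points. Section 5 contains applications, and the appendix completes the proof of Theorem \ref{thm:class}.

\subsection*{Notation}
We write $(n)_l$ for the base-$l$ expansion of $n$, $[w]_l$ for the integer represented by a word $w$, and $\ind{\,\cdot\,}$ for the indicator of a condition. Prime factors are counted without multiplicity. We put $\ZZ_l=\prod_{p\mid l}\ZZ_p$ and $\Zh=\prod_p\ZZ_p$, and we omit the projections between these rings from the notation. A word \emph{occurs} in $x=\sum_{j\geq0}x_jl^j\in\ZZ_l$, where $0\leq x_j<l$, if it has the form $x_{j+h}\cdots x_{j+1}x_j$.

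\section{Preliminaries}

We use the basic facts about automatic sequences from \cite{AS}. A sequence $c$ is $l$-automatic if and only if its \emph{kernel}, the set of sequences $n\mapsto c(l^jn+h)$ with $j\geq 0$ and $0\leq h<l^j$, is finite. Replacing $l$ by a power does not change the class of $l$-automatic sequences. This class contains the ultimately periodic sequences, and it is closed under termwise operations and restriction to arithmetic progressions.

Our automata start from the most significant digit, are insensitive to leading zeros, and have no inaccessible states. A \emph{terminal component} is a strongly connected set of states that no transition leaves. We shall often use the fact that any given word occurs in $(n)_l$ for almost all $n$. The first lemma is standard; compare \cite[Section 2]{BK}.

\begin{lemma}\label{lem:terminal}
In any automaton, $(n)_l$ leads to a terminal component for almost all $n$. If $Y$ is an $l$-automatic set of density zero, then there is a word that occurs in $(n)_l$ for no $n\in Y$.
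\end{lemma}
\begin{proof}
Treating the states one at a time, we find a word $w$ that sends every state into a terminal component. This gives the first claim. Suppose that a terminal component of an automaton for $Y$, reached by a word $u$, contains an accepting state. Then every word beginning with $u$ can be extended to an accepted word by a bounded number of digits, so $Y$ has positive upper density. Thus there is no such component, and $w$ has the required property.
\end{proof}

\begin{lemma}\label{lem:leading}
Let $l_1,\dots,l_r$ be independent of $k$, and let $w_i$ be a word in base $l_i$ with nonzero first digit.
\begin{enumerate}
\item For every real $\xi>0$ there is $\delta>0$ such that the following holds for infinitely many $t$. For each $i$, the base-$l_i$ expansions of the integers in $[(1-\delta)\xi k^t,(1+\delta)\xi k^t]$ have a common prefix containing $w_i$.
\item Let $\alpha\neq0$ and $\beta$ be rational, and suppose that $x_t=\alpha k^t+\beta$ lies in $\ZZ_{l_i}$ for all $i$ and all $t\geq0$. Then there is $t$ such that $w_i$ occurs in $x_t\in\ZZ_{l_i}$ for all $i$.
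\item Every infinite $k$-automatic set contains an integer $n$ such that $w_i$ occurs in $(n)_{l_i}$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) put $\alpha=\xi$ and $M=1$. In (2) let $M$ be a common denominator of $\alpha$ and $\beta$. Fix $i$ and drop it from the notation. Let $j$ and $\tau$ be the integer and fractional parts of $t\log_lk$, so that $\alpha k^t/l^j=\alpha l^\tau$.

Let $G_L$ be the set of real $y$ such that, for every integer $h$, the number $y+h/M$ is not in $l^{-L}\ZZ$ and $w$ occurs among the first $L$ digits of its fractional part. The measure of $\{\tau\in[0,1):\alpha l^\tau\in G_L\}$ tends to $1$ as $L\to\infty$. We can therefore choose $L$ and $\delta'>0$ so that the set of $\tau\in[0,1)$ with
\begin{equation}\label{eq:good}
[\alpha l^\tau-\delta',\alpha l^\tau+\delta']\subset G_L
\end{equation}
has measure greater than $1-1/(2r)$. This set is a finite union of intervals, and $\log_lk$ is irrational. By Weyl's theorem, applied to each base separately, there are infinitely many $t$ for which \eqref{eq:good} holds for all $i$. Consider a large such $t$.

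If $\delta$ is small, then $n/l^j$ lies in the interval \eqref{eq:good} for all the integers $n$ considered in (1). So $\lfloor n/l^{j-L}\rfloor$ does not depend on $n$, and its expansion contains $w$. This proves (1).

In (2) we have $x_t/l^j\in G_L$. Let $y\in[0,l^j)$ be the integer congruent to $x_t$ modulo $l^j\ZZ_l$. Considering valuations at each prime, we see that $(x_t-y)/l^j\in M^{-1}\ZZ$. Hence $w$ occurs among the first $L$ digits of $y/l^j$, and these are digits of $x_t$.

By the pumping lemma, an infinite $k$-automatic set contains a sequence $\alpha k^{ct}+\beta$, $t\geq 0$, with $c\geq1$ and rational $\alpha>0$ and $\beta$. So (3) follows from (2).
\end{proof}

\begin{lemma}\label{lem:dense}
Let $w$ be a word in base $l$, let $p$ be a prime factor of $l$, and let $x\in\ZZ_l$. An arbitrarily small change of the $p$-adic coordinate of $x$ makes $w$ occur in $x$.
\end{lemma}
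\begin{proof}
Let $j\geq e$. Modulo $l^j$, changes of this coordinate by elements of $p^e\ZZ_p$ allow us to add any multiple of $p^{e-j\nu_p(l)}l^j$. For fixed $e$ and large $j$ this number is at most $l^{j-|w|}$, so we can prescribe the $|w|$ highest of the last $j$ digits.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $c$ be $l$-automatic, let $z\in\QQ\cap\ZZ_l$, and let $Q$ be coprime to $l$. Write $z=z_j+l^j\zeta_j$, where $z_j\in[0,l^j)$ is an integer and $\zeta_j\in\ZZ_l$, and put $\kappa_j(n)=c(l^jn+z_j)$. There is $e\geq1$ such that the tuple
$$
(\zeta_j,\ \kappa_j,\ l^j\bmod Q,\ z_j\bmod Q)
$$
is the same for all positive multiples $j$ of $e$.
\end{lemma}
\begin{proof}
The tuples range over a finite set, and each of them determines the next.
\end{proof}

\section{Independence of different bases}

Call a bounded complex sequence $u$ \emph{uniform} if its Gowers norms $\|u\|_{U^d[N]}$ tend to $0$ as $N\to\infty$ for every $d\geq2$. A \emph{cylinder product} on $\{0,\dots,W-1\}^d$ is a product of $d$ functions bounded by $1$, the $i$-th of which does not depend on the $i$-th variable. We need two standard properties of the Gowers norms; see \cite{Tao}.

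\begin{itemize}
\item[(U1)] If $u$ is uniform and $D$ is fixed, then $\|u\mathbf 1_P\|_{U^d[N]}\to0$ uniformly over the arithmetic progressions $P\subset[0,N)$ of difference $D$. In particular, $u$ has mean zero, the sequences $n\mapsto u(Dn+h)$ are uniform, and $\|u(yW+\cdot)\|_{U^d[2W]}\to0$ as $W\to\infty$ for each fixed $y\in\NN_0$.
\item[(U2)] If $f\colon\ZZ\to\mathbb C$ is supported on $[0,2W)$, $e\in\ZZ$, and $F$ is a cylinder product in $d\geq2$ variables, then the average of $f(e+t_1+\dots+t_d)F(t)$ is $O_d(\|f\|_{U^d[2W]})$.
\end{itemize}

Property (U1) follows by approximating $\mathbf 1_P$ with trigonometric polynomials, and (U2) is the Gowers--Cauchy--Schwarz inequality.

An $l$-automatic sequence $\varphi$ is \emph{forward synchronising} if there is a word $w$ such that $\varphi([uwv]_l)=\varphi([wv]_l)$ for all words $u,v$. An $l$-automatic sequence $\psi$ is \emph{backward synchronising} if there is a word $w$ such that $\psi([uwv]_l)=\psi([uw]_l)$ for all $u,v$. In both cases, any word containing $w$ has the same property.

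\begin{theorem}[Byszewski--Konieczny--M\"ullner \cite{BKM}]\label{thm:BKM}
Let $c$ be a complex-valued $l$-automatic sequence. After replacing $l$ by a suitable power, one can write
$$
c(n)=F\bigl(n\bmod q,\varphi(n),\psi(n)\bigr)+u(n),
$$
where $q\geq 1$, $F$ is a complex-valued map, $\varphi$ is forward synchronising, $\psi$ is backward synchronising, and $u$ is uniform.
\end{theorem}

The next lemma is a qualitative relative of the joint distribution theorems mentioned in the introduction. Its proof uses cylinder products in the manner of Babai, Nisan and Szegedy \cite{BNS}.

\begin{lemma}\label{lem:orth}
Let $u$ be a uniform $l$-automatic sequence. Let $c_1,\dots,c_r$ be complex-valued sequences, automatic in bases $m_1,\dots,m_r$ independent of $l$. Then $uc_1\cdots c_r$ has mean zero.
\end{lemma}
\begin{proof}
We may assume that $r\geq1$ and that all the sequences are bounded by $1$. Implied constants depend only on the sequences.

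Let $W$ be a power of $l$. For an integer $j$ with $l^j\geq W$, let $L_i$ be the least power of $m_i$ with $L_i\geq l^j$. The fractions $L_i/l^j$ lie in $[1,m_i)$, and by independence they are distinct for distinct $j$. We may thus fix $j$ so that, for each $i$, the reduced denominator of $L_i/l^j$ is at least $W$. For each integer $0\leq h<W$ we can then choose a nonnegative multiple $d_i(h)$ of $L_i$ such that the fractional part of $d_i(h)/l^j$ lies in $[h/W,(h+1)/W)$.

Put $B=l^j/W$. Fix $n$, and for $t=(t_0,\dots,t_r)\in\{0,\dots,W-1\}^{r+1}$ put
$$
x'=n+d_1(t_1)+\dots+d_r(t_r),\qquad x=x'+Bt_0.
$$

We first consider $c_i(x)$. Since $Bt_0<L_i$, we have $\lfloor x/L_i\rfloor=\lfloor x'/L_i\rfloor+\epsilon$ with $\epsilon\in\{0,1\}$. Hence $c_i(x)=\kappa(\lfloor x'/L_i\rfloor+\epsilon)$, where $\kappa$ is an element of the kernel of $c_i$ determined by $x\bmod L_i$. The pair $(\kappa,\epsilon)$ does not depend on $t_i$, and $x'$ does not depend on $t_0$. Summing over the possible pairs, we express $c_i(x)$ as a sum of $O(1)$ cylinder products.

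Next we consider $u(x)$. Write $x'=B(Wy+y_0)+x_0$ with $0\leq x_0<B$ and $0\leq y_0<W$. Then $u(x)=f(y_0+t_0)$, where
$$
f(m)=\kappa(Wy+m)\,\ind{0\leq m<2W}
$$
and $\kappa(m)=u(Bm+x_0)$ lies in the kernel of $u$. The function $f$ depends on $y$ only through the states to which $(y)_l$ and $(y+1)_l$ lead in an automaton for $\kappa$. So, without changing $f$, we may replace $y$ by an element of a fixed finite set. There are therefore $O(1)$ possibilities for $f$. By (U1), all of them satisfy $\|f\|_{U^{r+1}[2W]}\leq\theta(W)$, where $\theta(W)\to0$ as $W\to\infty$ and $\theta$ does not depend on $j$ or $n$.

By the choice of the $d_i$,
$$
y_0\equiv\lfloor n/B\rfloor+t_1+\dots+t_r+h\pmod W\qquad\text{for some }0\leq h\leq r.
$$
So the integer $e=y_0-t_1-\dots-t_r$, which lies in $(-rW,W)$, takes $O(1)$ values as $t$ varies. We have $u(x)=f(e+t_0+\dots+t_r)$, and the pair $(f,e)$ does not depend on $t_0$.

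It follows that $(uc_1\cdots c_r)(x)$ is a sum of $O(1)$ expressions of the form considered in (U2). Its average over $t$ is thus $O(\theta(W))$. The shifts $x-n$ do not depend on $n$, so averaging over $n$ gives
$$
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n<N}(uc_1\cdots c_r)(n)\Bigr|=O(\theta(W)).
$$
It remains to let $W\to\infty$.
\end{proof}

For the rest of this section, let $b=(b_1,\dots,b_r)$, where $b_i$ is $l_i$-automatic and the bases $l_i$ are pairwise independent. Apply Theorem \ref{thm:BKM} to the indicators $\ind{b_i=v}$, and combine the resulting synchronising sequences into tuples. After replacing each $l_i$ by a power, we obtain an integer $q$, sequences
$$
s_i(n)=\bigl(n\bmod q,\varphi_i(n),\psi_i(n)\bigr),
$$
and maps $F_{i,v}$ such that each $u_{i,v}=\ind{b_i=v}-F_{i,v}(s_i)$ is uniform. Here $\varphi_i$ is forward synchronising and $\psi_i$ is backward synchronising in base $l_i$. Fix a word $w_i$, with nonzero first digit, that synchronises both. Put $s=(s_1,\dots,s_r)$.

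\begin{lemma}\label{lem:cut}
For every value $\sigma$ of $s_i$, the sequence $u_{i,v}\ind{s_i=\sigma}$ is uniform.
\end{lemma}
\begin{proof}
Write $l=l_i$. Given $\e>0$, choose $T$ so that the proportion of words of length $T$ avoiding $w_i$ is less than $\e$. Let $l^{J-1}\leq N<l^J$ with $J\geq T$. Split $[0,N)$ into $O_T(1)$ progressions according to the values of $n\bmod ql^T$ and $\lfloor n/l^{J-T}\rfloor$. The sequence $s_i$ is constant on each progression for which both the last $T$ digits and the expansion of $\lfloor n/l^{J-T}\rfloor$ contain $w_i$. By (U1), these progressions contribute $o(1)$ to the $U^d[N]$ norm. The others contain $O(\e N)$ integers, and so contribute $O(\e^{1/2^d})$.
\end{proof}

The set of $n$ with $F_{i,b_i(n)}(s_i(n))=0$ is $l_i$-automatic. Its indicator is $\sum_vu_{i,v}\ind{F_{i,v}(s_i)=0}$, so it has density zero by Lemma \ref{lem:cut}. By Lemma \ref{lem:terminal}, we may lengthen $w_i$ so that
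\begin{equation}\label{eq:nonzero}
F_{i,b_i(n)}(s_i(n))\neq0\quad\text{whenever $w_i$ occurs in $(n)_{l_i}$.}
\end{equation}
We call $n$ \emph{regular} if $w_i$ occurs in $(n)_{l_i}$ for all $i$.

\begin{proposition}\label{prop:indep}
With the notation above, the following hold.
\begin{enumerate}
\item Let $k$ be independent of all the $l_i$. If a $k$-automatic sequence $a$ equals a function of $b$ almost everywhere, then it equals a function of $s$ almost everywhere.
\item If $n$ is regular and $D\geq1$, then the set of $m\equiv n\pmod D$ with $b(m)=b(n)$ has positive upper density.
\end{enumerate}
\end{proposition}
\begin{proof}
For tuples $\sigma=(\sigma_i)$ and $v=(v_i)$, put $\pi(\sigma,v)=\prod_iF_{i,v_i}(\sigma_i)$. Let $c$ be a complex-valued sequence, automatic in a base independent of all the $l_i$. Then
\begin{equation}\label{eq:indep}
\sum_{\substack{m<N\\ s(m)=\sigma}}c(m)\ind{b(m)=v}=\pi(\sigma,v)\sum_{\substack{m<N\\ s(m)=\sigma}}c(m)+o(N).
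\end{equation}
To see this, replace the factors $\ind{b_i=v_i}$ by $F_{i,v_i}(\sigma_i)$ one at a time. The $i$-th error term is the product of $u_{i,v_i}\ind{s_i=\sigma_i}$ with sequences automatic in bases independent of $l_i$. It has mean zero by Lemmas \ref{lem:cut} and \ref{lem:orth}.

For (1), suppose that $a=\Phi(b)$ almost everywhere and that the set $\{s=\sigma\}$ has positive upper density. Summing \eqref{eq:indep} over $v$ with $c=1$, we find $v$ with $\pi(\sigma,v)\neq0$. Now take $c=\ind{a\neq\Phi(v)}$. The left-hand side of \eqref{eq:indep} is $o(N)$, so $a=\Phi(v)$ almost everywhere on $\{s=\sigma\}$.

For (2), take $\sigma=s(n)$, $v=b(n)$, and $c(m)=\ind{m\equiv n\bmod D}$. By \eqref{eq:nonzero} and \eqref{eq:indep}, it suffices to show that the integers $m\equiv n\pmod D$ with $s(m)=s(n)$ have positive upper density. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large real $\lambda$, and integers $j_i$, for which all the ratios $\lambda/l_i^{j_i}$ are as close to $1$ as we wish. Then
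$$
[(n+\tfrac13)\lambda,(n+\tfrac23)\lambda]\subset[nl_i^{j_i},(n+1)l_i^{j_i})\quad\text{for all }i.
$$
Let $m$ lie in the interval on the left and be congruent to $n$ modulo $Dq\prod_il_i^{|(n)_{l_i}|}$. Then $(m)_{l_i}$ begins and ends with $(n)_{l_i}$ for every $i$, and so $s(m)=s(n)$.
\end{proof}

\section{Proof of the Main Theorem}

Let $k,l_1,\dots,l_r$ be as in the Main Theorem, and let $P$ be the set of prime factors of $k$. Call $l_i$ \emph{inner} if all its prime factors lie in $P$, and \emph{outer} otherwise. For an inner base put
$$
\mu_i=\max_{p\in P}\frac{\nu_p(l_i)}{\nu_p(k)},\qquad M_i=\Bigl\{p\in P:\frac{\nu_p(l_i)}{\nu_p(k)}=\mu_i\Bigr\}.
$$
Independence gives $M_i\neq P$. In particular, there are no inner bases if $k$ is a prime power. Two primes are joined in the graph from the introduction exactly when they lie in a common set $M_i$.

Let $a$ be a $k$-automatic sequence that equals $\Phi(b_1,\dots,b_r)$ almost everywhere, with $b_i$ automatic in base $l_i$. The set $M_i$ does not change when $l_i$ is replaced by a power. After merging the $b_i$ whose bases are dependent, we may therefore use the notation of Section 3.

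Let $x$ be a point of $\Zh$, or of $\ZZ_k\times\ZZ/Q\ZZ$ with $Q$ coprime to $k$. We say that a sequence $c$ has \emph{essential value} $\omega$ at $x$ if $c(n)=\omega$ for almost all $n\in\NN_0$ in some neighbourhood of $x$. The essential value is unique when it exists. It is defined on an open set and is locally constant there.

Call $x\in\Zh$ \emph{$l_i$-regular} if $w_i$ occurs in its image in $\ZZ_{l_i}$, and \emph{regular} if this holds for all $i$. These are open conditions. Since $w_i$ synchronises $\varphi_i$, this sequence extends to a locally constant function on the $l_i$-regular points. Our first step removes the dependence on leading digits.

\begin{proposition}\label{prop:regular}
The sequence $a$ has an essential value at every regular point $x\in\Zh$. This value depends only on $(x\bmod q,\varphi_1(x),\dots,\varphi_r(x))$.
\end{proposition}
\begin{proof}
Put $\psi=(\psi_1,\dots,\psi_r)$. We have $\psi_i(n+1)=\psi_i(n)$ whenever $w_i0$ occurs in $(n)_{l_i}$, so $\psi(n+1)=\psi(n)$ almost everywhere.

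Choose a residue class $n_0\bmod D$, containing $x$, on which $n\bmod q$ and all the $\varphi_i(n)$ are constant. By Proposition \ref{prop:indep}(1), the $k$-automatic sequence $c(m)=a(Dm+n_0)$ satisfies
\begin{equation}\label{eq:H}
c(m)=H(\psi(Dm+n_0))\quad\text{almost everywhere},
\end{equation}
where the map $H$ depends only on the tuple in the statement. It suffices to prove that $c$ is constant almost everywhere. Indeed, $H\circ\psi$ then equals the same constant almost everywhere on $\NN_0$, so the constant is determined by $H$.

By \eqref{eq:H}, we have $c(m+1)=c(m)$ almost everywhere. Lemma \ref{lem:terminal} gives a word $w$ such that this equality holds whenever $w$ occurs in $(m)_k$. Call such integers $m\geq 1$ \emph{marked}. Let $e$ be the factorial of the number of states of an automaton for $c$. Then $c(mk^{et})=c(mk^e)$ for all $t\geq1$. If $m$ is marked, it follows that $c$ takes the constant value $c(mk^e)$ on $[mk^{et},(m+1)k^{et})$ for all $t\geq1$.

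For each value $\omega$, let $O_\omega$ be the union of the open intervals
$$
\bigl(mk^{-eh},(m+1)k^{-eh}\bigr),\qquad h\geq0,\quad m\text{ marked},\quad c(mk^e)=\omega.
$$
The union of these finitely many sets $O_\omega$ is dense in $(0,\infty)$. We claim that their closures in $(0,\infty)$ are pairwise disjoint.

Suppose that $\xi>0$ lies in the closures of $O_\omega$ and $O_{\omega'}$. Apply Lemma \ref{lem:leading}(1) to $D\xi$ and the base $k^e$. We obtain an open interval $U\ni\xi$ such that, for infinitely many $t$, the tuple $\psi(Dm+n_0)$ is constant for $m\in k^{et}U$. The interval $U$ contains nonempty open intervals $I$ and $I'$ such that $c=\omega$ on $k^{et}I$ and $c=\omega'$ on $k^{et}I'$ for all large $t$. Only $o(k^{et})$ integers in these two intervals violate \eqref{eq:H}. Hence $\omega=\omega'$, which proves the claim.

Since $(0,\infty)$ is connected, only one set $O_\omega$ is nonempty. So $c(m)=\omega$ whenever $\lfloor m/k^e\rfloor$ is marked, and this is the case almost everywhere.
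\end{proof}

The next lemma holds for every $k$-automatic sequence. It bounds the influence of the primes outside $P$.

\begin{lemma}\label{lem:Q}
There is a positive integer $Q$, coprime to $k$, with the following property. If $a$ has essential value $\omega$ at $x\in\Zh$, then it has essential value $\omega$ at the image of $x$ in $\ZZ_k\times\ZZ/Q\ZZ$.
\end{lemma}
\begin{proof}
At each state of a terminal component of an automaton for $a$, choose loops $0y$ and $1y'$. Then $u=0y1y'$ and $v=1y'0y$ are loops of equal length, and $\Delta=[u]_k-[v]_k$ is nonzero. Let $Q$ be the largest divisor coprime to $k$ of the product of all these numbers $\Delta$.

Suppose that $a=\omega$ almost everywhere on the class of $x$ modulo $k^jD$, where $D$ is coprime to $k$. By Lemma \ref{lem:terminal}, there is a word $w$ such that $a(n)=\omega$ for every $n$ in this class whose expansion contains $w$.

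For almost all $m\equiv x\pmod{k^jQ}$ we can write $(m)_k=\alpha\beta$, where $|\beta|=j$ and the word $\alpha$ contains $w$ and leads to a state in a terminal component. Take $u,v,\Delta$ for this state. Let $e$ be the order of the permutation $n\mapsto k^{|v|}n+[v]_k$ of $\ZZ/D\ZZ$. The integers $m_h=[\alpha(v^{e-1}u)^h\beta]_k$, $h\geq0$, satisfy
$$
a(m_h)=a(m),\qquad m_h\equiv m\pmod{k^j},\qquad m_h\equiv m+h\Delta k^j\pmod D.
$$
Since $\gcd(\Delta,D)$ divides $Q$, some $m_h$ is congruent to $x$ modulo $k^jD$. Its expansion contains $w$, so $a(m)=\omega$.
\end{proof}

Fix this $Q$. Call $z\in\ZZ_k$ \emph{singular} if none of the sequences $n\mapsto a(k^jn+z_j)$ is periodic almost everywhere, where $z_j\in[0,k^j)$ is the residue of $z$. Let $\Sigma$ be the set of singular points. By Lemma \ref{lem:Q}, we have $z\notin\Sigma$ if and only if $a$ has an essential value at $(z,\rho)$ for every $\rho\in\ZZ/Q\ZZ$.

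We write the points of $\Zh$ as pairs $(z,x')$ with $z\in\ZZ_k$ and $x'\in\prod_{p\notin P}\ZZ_p$. Applying Lemma \ref{lem:dense} to the outer bases in turn gives the following.
\begin{itemize}
\item[$(*)$] For all $z$ and $\rho$ there is $x'\equiv\rho\pmod Q$ such that $(z,x')$ is $l_i$-regular for every outer base $l_i$.
\end{itemize}

\begin{proposition}\label{prop:finite}
The set $\Sigma$ is a finite set of rational numbers, and it is empty if there are no inner bases. If $\Sigma$ is empty, then $a$ is periodic almost everywhere.
\end{proposition}
\begin{proof}
By $(*)$, Proposition \ref{prop:regular} and Lemma \ref{lem:Q}, a point $z$ that is $l_i$-regular for every inner base is not singular. In particular, $\Sigma=\emptyset$ if there are no inner bases.

Suppose that $a$ is not periodic almost everywhere, as otherwise there is nothing left to prove. Consider the finite graph whose vertices are the elements of the kernel of $a$ that are not periodic almost everywhere. Draw an edge labelled $h\in\{0,\dots,k-1\}$ from $\kappa$ to $n\mapsto\kappa(kn+h)$ whenever both are vertices. The points of $\Sigma$ are those whose digits label an infinite path from $a$. Every vertex has an outgoing edge, so $\Sigma\neq\emptyset$.

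If every accessible vertex that lies on a cycle has just one outgoing edge, then there are finitely many such paths. All of them are ultimately periodic, and we are done.

Otherwise, take an accessible vertex with two outgoing edges on a cycle, of length $c$ say. Go to this vertex, run $t$ times around the cycle, and then follow a fixed ultimately periodic path that begins with a different edge. This gives pairwise distinct singular points of the form $\alpha k^{ct}+\beta$, with $\alpha,\beta\in\QQ$ and $\alpha\neq0$. By Lemma \ref{lem:leading}(2), one of them is $l_i$-regular for every inner base. This is a contradiction.
\end{proof}

Let $z\in\Sigma$ and $\rho\in\ZZ/Q\ZZ$. Apply Lemma \ref{lem:periodic} to $a$, $z$ and $Q$, taking $e$ so large that $z$ is the only singular point in $z+k^e\ZZ_k$. Let $j$ be a positive multiple of $e$, and let $\eta\in\ZZ_k\setminus\{0\}$. The essential value of $a$ at $(z+k^j\eta,\rho)$ is the essential value of $\kappa_j$ at $(\zeta_j+\eta,k^{-j}(\rho-z_j))$, so it does not depend on $j$. Denote it by $f_{z,\rho}(\eta)$. The function $f_{z,\rho}$ is locally constant on $\ZZ_k\setminus\{0\}$.

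\begin{proposition}\label{prop:empty}
If $l_1,\dots,l_r$ do not link $k$, then $\Sigma$ is empty.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:finite}, we may assume that $k$ is not a prime power. There is then a partition $P=P_1\cup P_2$ into nonempty sets such that each $M_i$ lies in one of them. Let $k=k_1k_2$ be the corresponding factorisation. For $M\subset P$, let $\e_M\in\ZZ_k$ have coordinates $1$ at the primes in $M$ and $0$ at the others.

Suppose that $z\in\Sigma$. Fix $\rho$, put $f=f_{z,\rho}$, and choose $x'$ as in $(*)$. We will show that $f$ is constant.

For each inner base $l_i$, apply Lemma \ref{lem:periodic} to $\varphi_i$ and $z$, with modulus $1$. Let $e_i$ be the resulting exponent and $\zeta^{(i)}\in\ZZ_{l_i}$ the common value of $\zeta_j$. The lemma gives the following.
\begin{itemize}
\item[$(**)$] If $w_i$ occurs in $\zeta^{(i)}+\xi$ and $j$ is a positive multiple of $e_i$, then $z+l_i^j\xi$ is $l_i$-regular. The value $\varphi_i(z+l_i^j\xi)$ does not depend on $j$, and it is locally constant in $\xi$.
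\end{itemize}

Let $\eta\in\ZZ_k$ have all coordinates nonzero, and suppose that $w_i$ occurs in $\zeta^{(i)}+\e_{M_i}\eta$ for every inner base. By Lemma \ref{lem:dense}, applied with primes $p\in M_i$, such points $\eta$ are dense. For large $m$, put
$$
h=m!,\qquad t=mh,\qquad y_m=k^t\eta,\qquad y_m'=k^tk_2^h\eta.
$$
We claim that $(z+y_m,x')$ and $(z+y_m',x')$ are regular, are congruent modulo $q$, and give the same value of each $\varphi_i$. Both points tend to $(z,x')$, which deals with the modulus $q$ and with the outer bases.

Let $l_i$ be inner, let $g$ be the numerator of $\mu_i$, and put $\gamma=k^g/l_i^{g/\mu_i}$. This is an integer whose prime factors are exactly the elements of $P\setminus M_i$. Recall that $u^{m!/g}\to1$ uniformly for $u\in\ZZ_p^\times$. Hence
$$
y_m=l_i^{t/\mu_i}\xi_m,\qquad\text{where }\xi_m=\gamma^{t/g}\eta\to\e_{M_i}\eta.
$$
If $M_i\subset P_1$, then $y_m'=l_i^{t/\mu_i}k_2^h\xi_m$, and $k_2^h\xi_m$ also tends to $\e_{M_i}\eta$. If $M_i\subset P_2$, then
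$$
y_m'=l_i^{(t+h)/\mu_i}\xi_m',\qquad\text{where }\xi_m'=\bigl(\gamma^{m+1}/k_1^g\bigr)^{h/g}\eta.
$$
For large $m$, the number $\gamma^{m+1}/k_1^g$ is an integer with the same prime factors as $\gamma$, so again $\xi_m'\to\e_{M_i}\eta$. In both cases the exponents of $l_i$ are eventually multiples of $e_i$, and the claim follows from $(**)$.

For large $m$ we also have $e\mid t$. Proposition \ref{prop:regular} therefore gives $f(\eta)=f(k_2^{m!}\eta)$. Letting $m\to\infty$, we get $f(\eta)=f(\e_{P_1}\eta)$. By symmetry, $f(\eta)=f(\e_{P_2}\eta)$. By continuity, both identities hold for every $\eta$ with nonzero coordinates. For two such points $\eta,\eta'$ we obtain
$$
f(\eta)=f(\e_{P_1}\eta+\e_{P_2}\eta')=f(\eta').
$$
Hence $f$ is constant on $\ZZ_k\setminus\{0\}$, say with value $\omega$.

By compactness, for every $j>e$ we have $a(n)=\omega$ for almost all $n\equiv\rho\pmod Q$ in $(z+k^e\ZZ_k)\setminus(z+k^j\ZZ_k)$. Letting $j\to\infty$, we see that $a$ has essential value $\omega$ at $(z,\rho)$. Since $\rho$ was arbitrary, $z$ is not singular, which is a contradiction.
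\end{proof}

To pass from density one to exact equality, define $a^*(n)$ to be the essential value of $a$ at $n\in\Zh$ if it exists, and a new symbol otherwise.

\begin{proposition}\label{prop:exact}
If $a=\Phi(b_1,\dots,b_r)$ everywhere, then $a(n)=a^*(n)$ for all large $n$.
\end{proposition}
\begin{proof}
The operation $c\mapsto c^*$ commutes with restriction to the progressions $k^jn+h$. So $a^*$ has a finite kernel, and the set $\{a\neq a^*\}$ is $k$-automatic. If this set is infinite, then it contains a regular integer $n$ by Lemma \ref{lem:leading}(3). By Proposition \ref{prop:regular}, we have $a=a^*(n)$ almost everywhere on some class $n\bmod D$. By Proposition \ref{prop:indep}(2), we have $a=a(n)$ on a subset of this class of positive upper density. Thus $a(n)=a^*(n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Propositions \ref{prop:empty} and \ref{prop:finite} show that (1) implies (3). If $a$ is periodic almost everywhere, then $a^*$ is periodic. So (3) implies (2) by Proposition \ref{prop:exact}.

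It remains to show that (2) fails when $l_1,\dots,l_r$ link $k$. For a base $l$ and a nonempty set $M$ of its prime factors, let $X(l,M)$ be the set of $n\geq1$ for which $\min_{p\mid l}\nu_p(n)/\nu_p(l)$ is attained at every $p\in M$. This condition is unaffected by multiplying $n$ by $l$. If $l\nmid n$, then the minimum is less than $1$, and the condition depends only on $\gcd(n,l)$. So it depends only on the least nonzero digit of $n$, and $X(l,M)$ is $l$-automatic.

We claim that
$$
X(k,P)=\bigcap_{l_i\text{ inner}}X(l_i,M_i).
$$
If $\nu_p(n)/\nu_p(k)$ is constant on $P$, then $n\in X(l_i,M_i)$ by the definition of $M_i$. Conversely, if $n$ lies in the intersection, then this ratio is constant on each $M_i$, and hence on $P$ by connectedness.

Finally, fix $p\in P$. Since $|P|\geq2$, we have $p^jk^t\in X(k,P)$ exactly when $j=0$. For every $D$ there is $j\geq1$ such that $p^jk^t\equiv k^t\pmod D$ for all large $t$. So $X(k,P)$ is not ultimately periodic.
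\end{proof}

\section{Applications}

We first return to \cite[Problem 9.12]{RCA}, which is answered by the last assertion below.

\begin{corollary}\label{cor:main}
Let $l_1,\dots,l_r$ be independent of $k$. Suppose that $k$ has at most two prime factors, or that the $l_i$ are pairwise coprime. Then every $k$-automatic coding in bases $l_1,\dots,l_r$ is ultimately periodic. In particular, if $k$ is not a prime power, then a $k$-automatic sequence is a coding in prime bases if and only if it is ultimately periodic.
\end{corollary}
\begin{proof}
The sets $M_i$ are proper subsets of $P$. Under either hypothesis, any two of them are equal or disjoint, so the bases do not link $k$.
\end{proof}

Our second application concerns the least nonzero digit $\ell(n)$ of $n!$ in base $12$. Deshouillers and Ruzsa \cite{DR} showed that $\ell$ agrees almost everywhere with a $9$-automatic sequence $d$; see also \cite[Proposition 1]{Deshouillers}. Here $d(n)$ is $4$ or $8$ according as the number of base-$9$ digits of $n$ lying in $\{2,3,4,6,7\}$ is even or odd. For $y\in\{4,8\}$, Deshouillers \cite{Deshouillers} proved that $\ind{\ell=y}$ is not $3$-automatic, and Byszewski and Konieczny \cite{BK} deduced that it is not automatic in any base. We can now rule out every finite collection of bases.

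\begin{corollary}
For $y\in\{4,8\}$, the set $\{n:\ell(n)=y\}$ is not a Boolean combination of automatic sets, whatever their bases.
\end{corollary}
\begin{proof}
Suppose otherwise. Then the indicator of $Y=\{n:d(n)=y,\ \ell(n)\neq y\}$ is a function of a tuple $b$ as in Section 3, where we may take $l_1$ to be a power of $9$. Since $Y$ has density zero, it contains no regular integer, by Proposition \ref{prop:indep}(2).

Write $S_p$ for the sum of digits in base $p$. One of the integers $[w_10]_{l_1}$ and $[w_12]_{l_1}$, call it $u$, satisfies $d(u)=y$. All the integers $n=ul_1^t$ have $d(n)=y$ and $S_3(n)=S_3(u)$. Apply Lemma \ref{lem:leading}(2) with $l_1$ in place of $k$, to the words $w_2,\dots,w_r$ and to a long binary word $11\cdots1$. It gives $t$ for which $n$ is regular and $S_2(n)>S_3(n)$. By Legendre's formula,
$$
\nu_2(n!)=n-S_2(n)<n-S_3(n)=2\nu_3(n!).
$$
So $\ell(n)$ is divisible by $3$, and $n\in Y$. This is a contradiction.
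\end{proof}

\appendix

\section{Bases with at least three prime factors}

The example in the introduction extends to every locally constant function that is invariant under scaling.

\begin{lemma}\label{lem:pairs}
Suppose that $k$ has at least three prime factors. Let $f$ be a locally constant function on $\ZZ_k\setminus\{0\}$ with $f(k\eta)=f(\eta)$. Then the restriction of $f$ to the positive integers is a coding in bases independent of $k$.
\end{lemma}
\begin{proof}
By compactness, there is $T\geq1$ such that on $\ZZ_k\setminus k\ZZ_k$ the value of $f$ depends only on the residue modulo $k^T$. Let $R$ be the order of $(\ZZ/k^T\ZZ)^\times$.

For distinct prime factors $p,p'$ of $k$, put $l=l_{p,p'}=p^{\nu_p(k)}{p'}^{\nu_{p'}(k)}$. This base is independent of $k$, because $k$ has a third prime factor. Write $n=l^tn'$ with $l\nmid n'$, and put
$$
b_{p,p'}(n)=(t\bmod R,\ n'\bmod l^T).
$$
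This sequence is $l$-automatic. We show that the values $b_{p,p'}(n)$ together determine $f(n)$.

Put $t_p=\lfloor\nu_p(n)/\nu_p(k)\rfloor$. The exponent $t$ above is $\min(t_p,t_{p'})$, and $t_p\leq t_{p'}$ if and only if $p^{\nu_p(k)}\nmid n'$. So we can identify a prime $p$ for which $t_p$ is minimal. For this $p$ and every $p'\neq p$ we have $t=t_p$. Hence $b_{p,p'}(n)$ determines $n/k^t=n'(k/l)^{-t}$ modulo $l^T$. By the Chinese remainder theorem we know $n/k^t$ modulo $k^T$. Since $k\nmid n/k^t$, this determines $f(n/k^t)=f(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $a$ be a coding in bases independent of $k$ that is not ultimately periodic. By Corollary \ref{cor:main}, $k$ has at least three prime factors. Take $\Sigma$ and $Q$ as in Section 4, and let $A(z,\rho)$ be the essential value of $a$ at $(z,\rho)$. Then (2) holds by Propositions \ref{prop:finite} and \ref{prop:exact}.

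Conversely, an ultimately periodic sequence is automatic in every base, so assume (2). Then $A$ gives the essential values of $a$ outside $\Sigma$. Choose $e$ satisfying Lemma \ref{lem:periodic} for all $z\in\Sigma$, and so large that the sets $z+k^e\ZZ_k$ are disjoint. By compactness, $a$ is ultimately periodic outside these sets.

Fix $z\in\Sigma$ and $\rho\in\ZZ/Q\ZZ$. As in the definition of $f_{z,\rho}$, the function $f(\eta)=A(z+k^e\eta,\rho)$ satisfies $f(k^e\eta)=f(\eta)$. Hence $a(n)=f(n-z)$ for all large $n$ with $n\equiv z\pmod{k^e}$ and $n\equiv\rho\pmod Q$. Write $z=g/h$ with $h>0$ coprime to $k$. Apply Lemma \ref{lem:pairs} to the base $k^e$ and the function $\eta\mapsto f(\eta/h)$, and restrict to the progression $hn-g$. This shows that $f(n-z)$ agrees, for large $n$, with a coding in bases independent of $k$. Combining these finitely many codings with an ultimately periodic sequence, we obtain $a$.
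\end{proof}

\end{document}
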